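# A Sum Rule for Multiple Populations of Sterile Neutrino Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active-sterile oscillations can leave one sterile neutrino species with a cool and a warm relic population, as found numerically for a lepton asymmetry depleted by the conversion itself. We treat arbitrary histories of the asymmetry analytically. The momentum-integrated conversion rate obeys a sum rule, from which we bound the relic spectrum for every history, with an explicit error term. In the narrow-resonance limit the bound is also sufficient, and we construct the history that produces any allowed spectrum. Any number of separated populations can arise, even from an asymmetry that never increases. Their dark matter fractions $X_i$ and mean velocities $\bar v_i$ are tied to the radiative decay rate by a mass-independent bound on $\sum_iX_i/\bar v_i^2$. If oscillations produce all of the dark matter with present mean velocity below 3.5 m/s, and the effective asymmetry per entropy never exceeds 0.1, the radiative lifetime is below $1.5\times10^{31}$ s throughout the keV mass range.

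## 1 Introduction

A sterile neutrino $\nu_s$ of keV-scale mass $m_s$, mixed with an active neutrino $\nu_\alpha$ through a small angle $\theta$, is a minimal dark matter (DM) candidate. The mixing produces it in the early Universe, either non-resonantly (Dodelson-Widrow, DW) [1] or resonantly in a lepton-asymmetric plasma [2,3]. The same mixing makes it decay into X-rays. Structure formation provides a second test, which depends on the relic momentum distribution.

That distribution can contain a colder and a warmer part [4]. Chen, Gelmini, Lu and Takhistov [5] recently studied such multiple populations for oscillations, black hole evaporation and heavy particle decays. For oscillations, they evolved a self-depleting asymmetry numerically, estimated a necessary mass range for two populations and gave benchmark models. Their model with equal cool and warm fractions is in tension with X-ray limits.

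Other recent work has considered much larger asymmetries [6–8] and different ways for them to evolve. These include injection by Q-balls [8] or heavy neutral leptons [9], rapid destruction, which cools the spectrum [10], and depletion by active flavor oscillations, which saturates the abundance [11]. The minimal mixing angles of Refs. [6,8,11] come from numerical scans over specified families of histories. They leave open what a different history could achieve.

Here we answer this question for all histories at once. We obtain:

- a bound on the spectrum for every history, Eq. (9);
- a necessary and sufficient condition for producing a given spectrum, with any number of peaks, Eq. (12);
- inequalities linking the populations to the X-ray decay rate, Eqs. (16) and (17);
- an upper limit on the warm population of Ref. [5], Eq. (20).

The upper bounds follow from the Boltzmann equation without a narrow-width approximation. Sufficiency uses that approximation, in the form known from Refs. [6,11,12]. To our knowledge, these bounds and their converse are new. A different profile-independent statement, on the minimum column density for neutrino conversion, appears in Ref. [13].

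In Sec. 2 we derive the sum rule, and in Sec. 3 we apply it to multiple populations. Sec. 4 compares with observations and Sec. 5 concludes. App. A evaluates the integrals, and App. B gives a quantum kinetic version of the sum rule.

## 2 Production via Oscillations with an Arbitrary Lepton Asymmetry

### 2.1 Boltzmann formalism

We set the scale factor to $a=1$ today and label each mode by its present velocity $v=ap/m_s$. The occupation numbers of sterile neutrinos ($+$) and antineutrinos ($-$) vanish initially and obey

$$
\frac{df_\pm}{dt}=\Gamma_\pm\,(f_{\alpha,\pm}-f_\pm),\qquad 
\Gamma_\pm=\frac{\Gamma_\alpha}{4}\,\frac{\sin^22\theta}{F_\pm^2+D^2}. \tag{1}
$$

Here $F_\pm=1-2p(V_T\pm V_D)/m_s^2$ and $D=p\Gamma_\alpha/m_s^2$, and we have set $\cos2\theta=1$. This rate has been checked against the quantum kinetic equations [6,8]. Ref. [5] keeps an extra $\sin^22\theta$ in the denominator. That term lowers the rate, so our upper bounds apply there too.

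The collision rate and the thermal and density potentials are

$$
\Gamma_\alpha=yG_F^2pT^4,\qquad V_T=-rG_F^2pT^4,\qquad V_D=\sqrt2\,G_F\,\ell(t)\,s, \tag{2}
$$

where $s$ is the entropy density. For numerical coefficients we take electron flavor, with $r=79.34$ and $1\le y(T)\le8$ as in Ref. [5]. Production is followed down to active neutrino decoupling.

The effective asymmetry $\ell(t)$ is an **arbitrary function of time**, of either sign. It stands for the net result of depletion, injection, washout and redistribution among species. The models of Ref. [5] have $\ell\lesssim3\times10^{-4}$.

Let $f_{\max}\le1$ bound the active occupation numbers. For small chemical potentials $f_{\max}\simeq1/2$. Integrating Eq. (1) gives

$$
f_\pm(v)\le f_{\max}\left(1-e^{-\tau_\pm(v)}\right)\le f_{\max}\,\tau_\pm(v),\qquad \tau_\pm(v)=\int\Gamma_\pm\,dt. \tag{3}
$$

We will bound the cumulative optical depth $U(v)=\int_0^v(\tau_++\tau_-)\,dv'$.

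### 2.2 Momentum sum rule

Define

$$
z=\frac{\sqrt{2r}\,G_FT^2p}{m_s},\qquad \lambda=\frac{V_D}{\sqrt{2r}\,G_FT^2m_s},\qquad \kappa=\frac{y}{2r}.
$$

Then $F_\pm=1\mp2\lambda z+z^2$, $D=\kappa z^2$ and $\Gamma_\alpha=\kappa z^2m_s^2/p$. At fixed time only $z$ depends on momentum, and $dv/p=(a/m_s)\,dz/z$. Hence

$$
\int_0^v(\Gamma_++\Gamma_-)\,dv'=R\,a\,S(z),\qquad R=\frac\pi4\,m_s\sin^22\theta, \tag{4}
$$

where

$$
S(z)=\frac1\pi\sum_\pm\int_0^z\frac{\kappa z'\,dz'}{F_\pm^2+\kappa^2z'^4}.
$$

App. A.1 establishes three bounds:

$$
S\le 1+\frac{\kappa}{\pi}+\frac{0.81}{\sqrt\kappa}\qquad\text{for all } z,\ \lambda, \tag{5a}
$$

$$
S\le 1+\frac\kappa\pi+z+10z^2\qquad\text{for } z\le\tfrac12\text{ and all }\lambda, \tag{5b}
$$

$$
S\le\frac{\kappa z^2}{\pi(1-q)^2}\qquad\text{if } 2|\lambda|z\le q<1. \tag{5c}
$$

Since $z\propto T^2/a$, Eq. (5b) applies at late times. The asymmetry then selects which momentum is converted, but it cannot raise the momentum-integrated rate appreciably above $Ra$. Eq. (5a) covers the early epoch, including the enhancement where the two resonance branches merge.

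The time integral of Eq. (4) involves $A(t)=\int_0^ta\,dt'$. For the standard thermal history, define $\Theta=T_{\nu,0}/a=T(g_*/10.75)^{1/3}$, with $T_{\nu,0}=1.676\times10^{-4}$ eV. The expansion rate is $H=(10.75/g_*)^{1/6}\,\Theta^2/M_*$, with $M_*=2.24\times10^{18}$ GeV. Therefore

$$
dA=\left(\frac{g_*}{10.75}\right)^{1/6}dA_0,\qquad A_0=\frac{T_{\nu,0}M_*}{3\Theta^3}. \tag{6}
$$

We write $A=\hat gA_0$. The range $10.75\le g_*\le106.75$ implies $1\le\hat g\le1.47$.

### 2.3 Bounded lepton asymmetry

Suppose only that $|\ell(t)|\le\ell_{\max}$. Then

$$
2|\lambda|z\le\frac{v}{v_{\min}(t)},\qquad v_{\min}(t)=\frac{a\,m_s}{2\sqrt2\,G_F\ell_{\max}s}\propto a^4. \tag{7}
$$

Let $t_v$ be the time at which $v_{\min}=v$. After $t_v$, no mode slower than $v$ can resonate.

We use the abbreviations $m_{10}=m_s/10\ {\rm keV}$, $\ell_{0.1}=\ell_{\max}/0.1$ and $v_{3.5}=v/(3.5\ {\rm m/s})$. The temperature at $t_v$, and an upper bound $\zeta$ on $z$ at that time, are

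$$
\Theta_v\simeq55\ {\rm MeV}\left(\frac{m_{10}}{\ell_{0.1}v_{3.5}}\right)^{1/4},\qquad
\zeta\equiv\frac{\sqrt{2r}\,G_Fv\,\Theta_v^3}{T_{\nu,0}}\simeq1.7\times10^{-3}\,v_{3.5}^{1/4}\left(\frac{m_{10}}{\ell_{0.1}}\right)^{3/4}. \tag{8}
$$

Integrating Eqs. (5) over time (App. A.2) gives, for every history and $\zeta\le1$,

$$
\boxed{\;U(v)\le K\,R\,A_0(t_v),\qquad K=\hat g+0.03+1.5\,\zeta\left(27+\ln\frac1\zeta\right).\;} \tag{9}
$$

This includes both helicities, both resonance branches and all non-resonant production. The leading term is

$$
B(v)\equiv R\,A(t_v),
$$

which scales as $v^{3/4}$ at constant $g_*$.

If the asymmetry has any magnitude but vanishes after a time $t_f$, the same proof gives Eq. (9) with $t_v$ replaced by $t_f$, also in $\zeta$.

## 3 Multiple Populations

### 3.1 Attainable spectra

We now show that $U\le B$ is the only restriction in the narrow-resonance limit. Take $\ell\ge0$ and $\lambda\gg1$. The integrand of $S$ is then a Lorentzian at $z\simeq1/(2\lambda)$, of relative width $\kappa z^2$, and its weight tends to one by Eq. (A.1). Thus

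$$
\Gamma_+\to R\,a\,\delta\big(v-v_{\rm res}(t)\big),\qquad v_{\rm res}(t)=v_{\min}(t)\,\frac{\ell_{\max}}{\ell(t)}, \tag{10}
$$

while $\Gamma_-$ is negligible. In this limit $U(v)$ equals $R\int dA$ over the times at which $v_{\rm res}\le v$. These times all precede $t_v$, so $U(v)\le B(v)$.

Conversely, take any $\tau(v)\ge0$ whose integral satisfies $U(v)\le B(v)$ for all $v$. Define $v_{\rm res}(t)$ as the smallest solution of

$$
U\big(v_{\rm res}(t)\big)=R\,A(t). \tag{11}
$$

Read off $\ell(t)$ from Eq. (10), and set $\ell=0$ once there is no solution.

The times with $v_{\rm res}\le v$ are exactly those with $RA(t)\le U(v)$, so this history produces the prescribed $\tau$. It also satisfies

$$
B(v_{\rm res})\ge U(v_{\rm res})=RA(t)=B(v_{\min}).
$$

Since $B$ is increasing, $v_{\rm res}\ge v_{\min}$, which means $\ell\le\ell_{\max}$.

For a time-independent active distribution, the relic spectrum is $f_s=f_\alpha(1-e^{-\tau})$. **A spectrum $f_s<f_\alpha$ can therefore be produced with $0\le\ell\le\ell_{\max}$ if and only if**

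$$
\boxed{\;\sin^22\theta\ \ge\ \frac{4}{\pi m_s}\,\sup_v\ \frac{1}{A(t_v)}\int_0^v dv'\,\ln\frac{f_\alpha(v')}{f_\alpha(v')-f_s(v')}\;} \tag{12}
$$

in the narrow-resonance limit. If $f_\alpha$ evolves, the condition on $\tau$ is unchanged. In the construction (11), $f_\alpha$ is then evaluated when each mode resonates.

At constant $g_*$, Eq. (11) gives the asymmetry at the moment mode $v$ resonates:

$$
\ell=\ell_{\max}\left[U(v)/B(v)\right]^{4/3}. \tag{13}
$$

Any non-increasing $\ell$ makes $v_{\rm res}$ increase, and so obeys Eqs. (11) and (13). An allowed spectrum can thus be produced by a non-increasing asymmetry exactly when $U(v)/v^{3/4}$ is non-increasing.

A simple example is an asymmetry that falls through plateaus $\ell_1>\ell_2>\dots>\ell_n$. This extends the single rapid drop of Ref. [10]. Plateau $j$ fills a band $v_j^-<v<v_j^+$, with $v_1^-=0$ and

$$
\tau(v)=\frac34\left(\frac{\ell_j}{\ell_{\max}}\right)^{3/4}\frac{B(v)}{v},\qquad \frac{v_{j+1}^-}{v_j^+}=\frac{\ell_j}{\ell_{j+1}}. \tag{14}
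$$

The gaps between bands are empty if the steps are much shorter than the plateaus.

The step heights fix the band positions and the durations fix the widths. As $v_1^+\to0$ with the other bands fixed, the first abundance scales as $(v_1^+)^{11/4}$ and the others as $(v_1^+)^{3/4}$. Choosing $v_1^+$ small enough, and then adjusting the remaining widths in turn, gives $n$ populations with any prescribed abundance ratios.

### 3.2 Population inequalities and mass range

We call a population any non-negative part $f_i$ of the spectrum, with $\sum_if_i\le f_++f_-$. The results then hold for any convention that separates cool from warm. Each population has a mean velocity $\bar v_i$ and a DM fraction

$$
X_i=\frac{m_s^4}{2\pi^2\rho_{\rm DM}}\int v^2f_i\,dv,\qquad\rho_{\rm DM}=1.26\ {\rm keV/cm^3}.
$$

Combined with Eq. (9), the prefactor gives $m_s^4R\propto m_s^5\sin^22\theta$. The same combination sets the radiative decay rate of a Majorana sterile neutrino [14],

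$$
\Gamma_\gamma=\frac{9\alpha G_F^2}{1024\pi^4}\,m_s^5\sin^22\theta\equiv\Gamma_{30}\times10^{-30}\ {\rm s^{-1}}. \tag{15}
$$

**Asymmetry of any size.** Let the asymmetry vanish after $t_f$, and let the populations lie below some velocity $v_{\max}$. Jensen's inequality gives $\bar v_i^{-2}\le\langle v^{-2}\rangle_i$. Eqs. (3) and (9) then imply

$$
\boxed{\;\sum_i\frac{X_i}{\bar v_i^2}\le Kf_{\max}\frac{m_s^5\sin^22\theta\,A_0(t_f)}{8\pi\rho_{\rm DM}}\simeq\frac{Kf_{\max}\Gamma_{30}}{(0.28\ {\rm m/s})^2}\left(\frac{15\ {\rm MeV}}{\Theta_f}\right)^3.\;} \tag{16}
$$

The mass and $v_{\max}$ enter only through the correction $\zeta$ in $K$. For example, $\zeta\simeq10^{-3}$ for $m_s=10$ keV, $\Theta_f=15$ MeV and $p<20\,T$. All populations draw on one total fixed by $\Gamma_\gamma$, and colder ones use more of it.

**Bounded asymmetry.** Consider one population, which may be the whole spectrum. For $\mu>\bar v$ define

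$$
W(v)=\begin{cases}4\mu^2/27,& v\le2\mu/3,\\ v^2(1-v/\mu),&2\mu/3<v<\mu,\\0,&v\ge\mu.\end{cases}
$$

This function is non-increasing and satisfies $W\ge v^2(1-v/\mu)$. Using Eq. (3), integrating by parts and applying Eq. (9) with $A_0(t_v)\propto v^{3/4}$, we find

$$
\left(1-\frac{\bar v}{\mu}\right)\int v^2f_i\,dv\le f_{\max}\int(-W')\,U\,dv\le c\,Kf_{\max}R\,\mu^2A_0(t_\mu).
$$

Here $K$ is its largest value on $[2\mu/3,\mu]$, and

$$
c=\frac4{27}\left(\frac23\right)^{3/4}+\frac34\int_{2/3}^1x^{7/4}(1-x)\,dx=0.1363.
$$

We choose $\mu=15\bar v/11$, which minimizes $\mu^{11/4}/(1-\bar v/\mu)$. Since $c\,(15/4)(15/11)^{11/4}=1.20$,

$$
\boxed{\;X\le1.20\,Kf_{\max}\frac{m_s^5\sin^22\theta\;\bar v^2A_0(t_{\bar v})}{8\pi\rho_{\rm DM}}\simeq3.7\,Kf_{\max}\Gamma_{30}\,\bar v_{3.5}^{11/4}\left(\frac{\ell_{0.1}}{m_{10}}\right)^{3/4}.\;} \tag{17}
$$

The coefficient 1.20 is optimal. Consider the history that holds the resonance near $2\mu/3$ until $\ell$ reaches $\ell_{\max}$, keeps $\ell=\ell_{\max}$ until $v_{\rm res}=\mu$, and then erases the asymmetry. At constant $g_*$, with $\tau\ll1$ and $f_\alpha\simeq f_{\max}$, it has mean velocity $11\mu/15$ and saturates each step with $K=\hat g$.

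A lower mass limit follows from the familiar phase-space argument [15]. We have $f_i\le2f_{\max}$, and at fixed $\bar v$ the density is largest for a filled sphere of radius $4\bar v/3$. Together with Eq. (17), every population must satisfy

$$
2.9\ {\rm keV}\left(\frac{X}{f_{\max}}\right)^{1/4}\bar v_{3.5}^{-3/4}\ \le\ m_s\ \le\ 58\ {\rm keV}\ \ell_{0.1}\left(\frac{Kf_{\max}\Gamma_{30}}{X}\right)^{4/3}\bar v_{3.5}^{11/3}, \tag{18}
$$

with $K$ evaluated at the mass in question. Unlike the mass range of Ref. [5], this needs no assumption about how much of the asymmetry is depleted.

### 3.3 Warm population after the end of resonance

In Ref. [5] the warm population is produced below the temperature $T_{\rm end}$ at which the resonance disappears, that is, once $\lambda<1$. This contribution obeys a separate bound.

In this subsection we hold $g_*$ and $y$ constant and neglect the chemical potential in $f_\alpha$, as in the usual analytic DW estimate. Let $\ell\ge0$ be non-increasing. Since $\lambda\propto\ell T$, we have $\lambda\le x\equiv T/T_{\rm end}$ for $x<1$. It follows that

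$$
F_+\ge F_x\equiv1-2xz+z^2\ge0,\qquad F_-\ge F_0=1+z^2.
$$

With $\epsilon=p/T$, Eq. (1) gives

$$
\Gamma_\pm\,|dt|\,\frac{d\epsilon}{\epsilon}=\frac{C\kappa\,dz}{F_\pm^2+D^2}\,\frac{dx}{x},\qquad C=\frac{\sqrt{2r}\,G_Fm_s\sin^22\theta}{4}\,\frac{T^2}{H},
$$

where $C$ is constant.

For $\lambda=0$ each helicity has optical depth at most $\pi C\kappa/12$. Using $\int\epsilon^2f_\alpha\,d\epsilon=1.803$, we define the DW yield $N_{\rm DW}=3.606\,\pi C\kappa/12$.

Antineutrino production is below its DW value. For the neutrino excess over DW, we use $\epsilon^3f_\alpha\le1.285$ to obtain

$$
\int\epsilon^2\Delta f\,d\epsilon\le1.285\,C\int_0^\infty\!dz\int_0^1\frac{dx}{x}\left[\frac{\kappa}{F_x^2+D^2}-\frac{\kappa}{F_0^2+D^2}\right]. \tag{19}
$$

App. A.3 shows that the double integral is at most $\pi\sqrt{2\kappa}$. Hence, for any initial asymmetry,

$$
\boxed{\;X_{\rm warm}\le\left(1+\frac{6.1}{\sqrt\kappa}\right)X_{\rm DW}\simeq2.6\times10^{-3}\,\frac{\Gamma_{30}}{m_{10}^3}.\;} \tag{20}
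$$

The numerical form uses the reference values $y=3$ and $g_*=30$ of Ref. [5], and scales approximately as $y^{1/2}g_*^{-3/2}$. For these values, $N_{\rm DW}$ corresponds to $X_{\rm DW}=7.8\times10^{-4}\,(\sin^22\theta/10^{-10})(m_s/{\rm keV})^2$.

The four warm fractions in Tab. 1 of Ref. [5] lie between 10% and 20% of this bound.

### 3.4 Model examples

The stepped histories of Eq. (14) avoid Eq. (20), because their warm populations are also produced resonantly. Tab. 1 lists examples with $m_s=10$ keV and $\ell_1=0.1$.

Production occurs near $T=50$ MeV, where we take $g_*=15$ and $f_\alpha=(e^\epsilon+1)^{-1}$. Then $v=4.50\,\epsilon$ m/s and

$$
\tau=3.75\times10^{11}\sin^22\theta\left(\frac{\ell_j}{0.1}\right)^{3/4}\epsilon^{-1/4},\qquad X_j=177\int_{{\rm band}\ j}\frac{\epsilon^2\,(1-e^{-\tau})}{e^\epsilon+1}\,d\epsilon. \tag{21}
$$

The entries follow from series expansion or Simpson's rule. They omit the effect of chemical potentials on $f_\alpha$ and $H$, which is appreciable at $\ell=0.1$ and depends on the flavor composition [6]. They are therefore illustrations, not precision predictions.

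| Model | $\sin^22\theta$ | Plateaus $\ell_j$ | Bands in $\epsilon$ | $X_j$ | $\bar v_j$ (m/s) | $\Gamma_{30}$ |
|---|---|---|---|---|---|---|
| 1 | $1.2\times10^{-13}$ | 0.1, 0.015 | 0–1, 6.7–∞ | 0.92, 0.08 | 3.2, 36 | 1.6 |
| 2 | $1.1\times10^{-13}$ | 0.1, 0.067, 0 | 0–0.8, 1.2–1.47 | 0.50, 0.49 | 2.6, 6.0 | 1.5 |
| 3 | $2.3\times10^{-13}$ | 0.1, 0.06, 0 | 0–0.6, 1.0–1.17 | 0.51, 0.50 | 1.9, 4.9 | 3.1 |
| 4 | $1.0\times10^{-13}$ | 0.1, 0.07, 0.053, 0 | 0–0.7, 1.0–1.22, 1.6–1.81 | 0.33, 0.33, 0.34 | 2.3, 5.0, 7.7 | 1.4 |

**Table 1.** Two and three populations from a non-increasing asymmetry, together making up the DM.

## 4 Structure Formation and X-ray Constraints

Lyman-$\alpha$ data exclude a pure thermal relic lighter than 5.7 keV at $2\sigma$. For thermal masses of 1, 2, 3 and 4 keV, they limit the warm fraction to 0.16, 0.35, 0.50 and 0.67 [16].

The approximate mapping used in Ref. [5] is equivalent to

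$$
\bar v=35.5\ {\rm m/s}\ X^{1/3}\left({\rm keV}/m_{\rm therm}\right)^{4/3}.
$$

The pure limit becomes $\bar v<3.5$ m/s, and the four mixed limits become 19, 9.9, 6.5 and 4.9 m/s. In all five cases $X\bar v$ lies between 3.1 and 3.5 m/s, which motivates using the overall mean velocity as a measure of warmness.

X-ray searches near $m_s=10$ keV probe decay rates of order $10^{-30}$–$10^{-29}\ {\rm s^{-1}}$, depending on the mass and halo model [17–19]. We use this range only for orientation. None of the inequalities above depends on it or on the Lyman-$\alpha$ mapping.

**Minimum decay rate.** Tab. 2 evaluates Eq. (17) for $X=1$ and $\bar v\le3.5$ m/s, keeping the full error term and taking $\hat g=1.47$.

| $\ell_{\max}$ | $K$ at most | $f_{\max}\Gamma_\gamma$ at least |
|---|---|---|
| $10^{-1}$ | 1.6 | $1.6\times10^{-31}\ {\rm s^{-1}}$ |
| $10^{-2}$ | 2.0 | $7\times10^{-31}\ {\rm s^{-1}}$ |
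| $10^{-3}$ | 4.2 | $2\times10^{-30}\ {\rm s^{-1}}$ |

**Table 2.** Minimum radiative decay rate for $m_s=10$ keV, valid for every history with $|\ell|\le\ell_{\max}$.

For $\ell_{\max}\le10^{-3}$ and $f_{\max}\simeq1/2$, the minimum is $4\times10^{-30}\ {\rm s^{-1}}$, already within the range being probed.

The minimum grows with $m_s$, because $Km_s^{-3/4}$ decreases. Its lowest value is at the phase-space limit $m_s=2.9$ keV, where $K\le1.54$ for $\ell_{\max}=0.1$. Throughout the keV range, therefore,

$$
\Gamma_\gamma^{-1}<1.5\times10^{31}\ {\rm s}\qquad(X=1,\ \ \bar v\le3.5\ {\rm m/s},\ \ |\ell|\le0.1). \tag{22}
$$

Entropy injection after production does not relax these limits. Dilution by a factor $\Delta>1$ multiplies $X/\bar v^2$ by $\Delta^{-1/3}$ and $X/\bar v^{11/4}$ by $\Delta^{-1/12}$.

**Comparison with self-depletion.** By Eq. (20), a 10% warm fraction produced after the resonance requires

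$$
m_s\lesssim6.4\ {\rm keV}\,\left(\Gamma_\gamma/10^{-29}\,{\rm s^{-1}}\right)^{1/3}.
$$

For a 50% fraction the coefficient is 3.7 keV.

The cool populations of Models 1–3 in Tab. 1 of Ref. [5] have $\bar v=9.6$, 6.5 and 6.8 m/s, with $X\simeq0.87$. Under the mapping above, they exceed the Lyman-$\alpha$ limits.

The equal-fraction Model 4 of Ref. [5] has $\bar v=2.9$ and 7.3 m/s, with $\Gamma_\gamma=6\times10^{-27}\ {\rm s^{-1}}$. Our Model 2 has the same split, two colder populations and a decay rate about 4000 times smaller. It achieves this with a much larger asymmetry that must be removed in steps.

Of our four models, only Model 3 has an overall mean velocity below 3.5 m/s. Establishing the viability of any of them would require a dedicated Lyman-$\alpha$ and X-ray analysis.

## 5 Conclusions

We have shown that a sum rule bounds sterile neutrino production by oscillations for every history of the lepton asymmetry. In the narrow-resonance limit, the bound completely characterizes the attainable spectra and gives the smallest mixing angle for each. The two-population picture of Ref. [5] thus extends to any number of populations, with a necessary and sufficient condition for producing them.

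The sum rule involves the same combination $m_s^5\sin^22\theta$ as the radiative decay rate. An upper limit on the DM velocity therefore implies a minimum X-ray line strength. Excluding that line would rule out oscillations as the sole source of DM for all histories below the given asymmetry.

We have treated the history as an input and have not built a particle model that generates the steps of Sec. 3.4. Populations from black hole evaporation or heavy particle decay do not rely on the mixing and are not constrained by these results.

## A Analytic evaluation of the conversion integrals

### A.1 Momentum integrals

By symmetry take $\lambda\ge0$. Put $u=1/z'$ and $Q(u)=u^2-2\lambda u+1$. Then $S=S_++S_-$, with

$$
\pi S_\pm=\int_{1/z}^\infty\frac{\kappa u\,du}{Q(\pm u)^2+\kappa^2}.
$$

Since $Q(-u)\ge1+u^2$, we have $S_-\le\kappa/2\pi$.

*Eq. (5a).* It suffices to take $z=\infty$. The difference $S_+-S_-$ is an integral over the whole real line. Shifting $u$ by $\lambda$ and dropping the odd part gives

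$$
S_+-S_-=\frac\lambda\pi\,{\rm Im}\int_{-\infty}^\infty\frac{du}{u^2-(\lambda^2-1)-i\kappa}={\rm Re}\,\frac{\lambda}{\sqrt{\lambda^2-1+i\kappa}}. \tag{A.1}
$$

Let $\phi=\arg(\lambda^2-1+i\kappa)$. Then

$$
{\rm Re}\,(\lambda^2-1+i\kappa)^{-1/2}=\kappa^{-1/2}\sqrt{\sin\phi}\,\cos(\phi/2)\le0.81\,\kappa^{-1/2},
$$

with the maximum at $\phi=\pi/3$. This bounds Eq. (A.1) for $\lambda\le1$. For $\lambda>1$ we use $\lambda\le1+\sqrt{\lambda^2-1}$, where the second term contributes at most 1. Adding $2S_-$ gives Eq. (5a).

*Eq. (5b).* Split the range of $S_+$ according to the sign of $Q+zu^2$.

Where $Q\ge-zu^2$, the identity $uQ'=u^2-1+Q$ and $u\ge1/z$ imply $Q'\ge u(1-z-z^2)>0$. This set lies in $u>\lambda$, where $Q$ is monotonic. Its contribution to $\pi S_+$ is at most

$$
\frac{1}{1-z-z^2}\int_{-\infty}^\infty\frac{\kappa\,dQ}{Q^2+\kappa^2}=\frac{\pi}{1-z-z^2}.
$$

Where $Q<-zu^2$, the integrand is at most $\kappa/(z^2u^3)$, which contributes at most $\kappa/2$. Including $S_-$, we obtain $S\le(1-z-z^2)^{-1}+\kappa/\pi$. Finally, for $z\le1/2$,

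$$
\frac1{1-z-z^2}=1+z+\frac{z^2(2+z)}{1-z-z^2}\le1+z+10z^2.
$$

*Eq. (5c).* Here $F_\pm\ge1-q$ for all $z'\le z$, and the bound follows by direct integration.

### A.2 Time integral

Let $w=[a/a(t_v)]^3$. Then $z\le\zeta/w$ and $dA\le1.47\,A_0(t_v)\,dw$. For $w>1$, Eq. (7) gives $2|\lambda|z\le1/w$. This last inequality is the only property of the history that we use. It also holds with $t_v\to t_f$ if the asymmetry vanishes after $t_f$.

For $1\le y\le8$ we have $\kappa/\pi\le d\equiv0.017$ and $0.81/\sqrt\kappa\le10.3$. We bound $S$ by a function $\bar S(w)$ on three intervals:

| Interval | Bound used | $\int\bar S\,dw$ at most |
|---|---|---|
| $0<w<2\zeta$ | (5a) | $2\zeta\,(11.3+d)$ |
| $2\zeta<w<1+\zeta$ | (5b) | $(1+d)(1-\zeta)+\zeta\ln(1/\zeta)+5\zeta$ |
| $w>1+\zeta$ | (5c), giving $\bar S=d\zeta^2/(w-1)^2$ | $d\,\zeta$ |

The sum is below $1+d+\zeta[27+\ln(1/\zeta)]$. Since $\bar S\ge1$ for $w<1$,

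$$
U(v)=R\int S\,dA\le RA(t_v)+1.47\,RA_0(t_v)\left(\int\bar S\,dw-1\right),
$$

which implies Eq. (9).

### A.3 Post-resonant integral

Since $F_0^2-F_x^2\le4xzF_0$, the bracket in Eq. (19) is at most $4\kappa xz/[F_0(F_x^2+D^2)]$. Change variable from $x$ to $F_x$, extend its upper limit to infinity, and set $u=1/z$. The double integral is then bounded by

$$
\int_0^\infty\frac{2\kappa\,dz}{1+z^2}\int_{(1-z)^2}^\infty\frac{dF}{F^2+\kappa^2z^4}=\int_0^\infty h(u)\arctan\frac{\kappa}{(u-1)^2}\,du,\qquad h(u)=\frac{2u^2}{1+u^2}.
$$

Put $b=|u-1|$. For $b\le1$,

$$
h(1+b)+h(1-b)=4-\frac{4(2+b^2)}{4+b^4}\le2.
$$

For $b>1$ only $h(1+b)\le2$ occurs. The integral is therefore at most $2\int_0^\infty\arctan(\kappa/b^2)\,db=\pi\sqrt{2\kappa}$.

## B Sum Rule beyond the Boltzmann Approximation

Eq. (1) can fail when the potential varies very rapidly. We show that the total sum rule behind Eq. (16) survives in the quantum kinetic equations [20], to all orders in the mixing and with any number of active flavors.

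This appendix makes a different idealization from the main text. The potential $V(t)$ and damping $\Gamma(t)\ge0$ are Hermitian matrices on the active subspace with arbitrary time dependence, but they are momentum independent. In particular, $V_T$ is omitted. Antineutrinos have mass matrix $M^{2*}$, potential $-V^*$ and damping $\Gamma^*$. The method is the one used for sum rules of passive systems (see e.g. Ref. [21]).

Let $\omega=m_s/2v$ and $P=1-M^2/m_s^2\ge0$. Up to a multiple of the identity, the effective Hamiltonian is

$$
H_{\rm eff}=-\omega aP+V-\tfrac i2\Gamma.
$$

The density matrix obeys $\dot\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+G$, with gain term $0\le G\le f_{\max}\Gamma$. Initially $\rho\le f_{\max}(1-|s\rangle\langle s|)$.

Let $E(t,t')$ be the propagator of $H_{\rm eff}$, and define $\sigma(\omega)=\langle s|E(t,t_i)|s\rangle$. Then

$$
\rho(t)=E\rho(t_i)E^\dagger+\int EGE^\dagger\,dt',\qquad \partial_{t'}(EE^\dagger)=E\Gamma E^\dagger.
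$$

These give $\rho_{ss}\le f_{\max}(1-|\sigma|^2)$. Eq. (3) thus holds with $\tau_+=-\ln|\sigma(\omega)|^2$. Complex conjugation of the antineutrino equation gives $\tau_-=-\ln|\sigma(-\omega)|^2$.

The function $\sigma$ is entire. For ${\rm Im}\,\omega\ge0$ the evolution cannot increase norms, so $|\sigma|\le1$. The Poisson inequality for bounded analytic functions then gives, for $Y>0$,

$$
\frac1\pi\int_{-\infty}^\infty\frac{-\ln|\sigma(\omega)|}{\omega^2+Y^2}\,d\omega\le-\frac{\ln|\sigma(iY)|}{Y}.
$$

At $\omega=0$ the sterile state decouples, so

$$
\sigma(\omega)=1+i\omega P_{ss}\int_{t_i}^ta\,dt'+O(\omega^2).
$$

Here $P_{ss}\le\sin^2\theta$, the total active admixture of the heavy state. Taking $Y\to0$ by monotone convergence, and using $|dv|=m_s\,d\omega/2\omega^2$, we find

$$
\int_0^\infty(\tau_++\tau_-)\,dv\le\pi m_s\sin^2\theta\,A(t). \tag{B.1}
$$

For small mixing the right-hand side is $RA(t)$. Within this idealization, neither active flavor oscillations nor parametric resonance can exceed the total that enters Eq. (16).
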